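# Planar site percolation: minimum degree seven forces $p_c<1/2$, and the exact range of $(p_c,p_u)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every infinite locally finite planar graph of minimum degree at least 7 has site percolation threshold $p_c\le 0.46$, with no assumption on its embedding or its ends. This proves the first half of Conjecture 7 of Benjamini and Schramm. Li recently showed that the second half, which predicts $p_u\ge 1-p_c$, can fail. We show that it can fail as badly as possible: there are planar graphs of arbitrarily large minimum degree with $p_c=0$ and $p_u=1/2$. More generally, we determine all pairs $(p_c,p_u)$ that occur for planar graphs.

## 1. Introduction

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph, and $\mathbb P_p$ is Bernoulli site percolation on $G$. Let $N$ be the number of infinite open clusters. As in [GHZ, L2], set
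$$p_c=\inf\{p:\mathbb P_p(N\ge1)>0\},\qquad p_u=\inf\{p:\mathbb P_p(N=1)>0\}.$$
We write $A\leftrightarrow\infty$ if $A$ meets an infinite open cluster, and $\partial A$ for the outer vertex boundary of $A$.

We use two standard facts. The events $\{N=0\}$ and $\{N=\infty\}$ are tail events. Also, $\mathbb P_p(1\le N<\infty)>0$ implies $\mathbb P_p(N=1)>0$, by opening a large finite connected set.

Benjamini and Schramm [BS, Conjecture 7] conjectured that every planar graph of minimum degree at least 7 satisfies:

- **(I)** $p_c<1/2$;
- **(II)** $N=\infty$ almost surely for every $p\in(p_c,1-p_c)$.

### Previous results

For graphs embedded in the plane *without accumulation points*, Haslegrave and Panagiotis [HP] proved (I), with $p_c\le0.3455$, and Li [L1] proved (II).

For an arbitrary planar graph of minimum degree $d\ge7$, Euler's formula shows that the vertex Cheeger constant satisfies $h\ge(d-6)/3$. The bound $p_c\le1/(1+h)$ of [BS] then gives $p_c\le3/(d-3)$, which is $3/4$ for $d=7$.

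Glazman, Harel and Zelesko proved the following theorem, which we will use.

**Theorem GHZ** ([GHZ, Theorem 1]). *If $G$ is planar and $p\le1/2$, then either $N=0$ a.s. or $N=\infty$ a.s. In particular, $p_u\ge1/2$.*

Call two ends equivalent if no cycle separates them. The main theorem of Li [L2] proves (II) for planar graphs with countably many classes of ends. It also gives a planar graph of minimum degree at least 7 with $p_u<1-p_c$, so (II) is false in general. In that example, finiteness of $N$ is proved at a parameter $p>0.999$. (All comparisons are with the January 2026 text of [L2]. The arXiv record has since been retitled, and I have not seen a later text.)

These results leave open whether (I) holds in general, and how small $p_u$ can be in terms of $p_c$.

### New results

**Theorem 1.** *Let $G$ be planar with minimum degree $d\ge7$.*

*(a) We have $p_c\le\min\{0.46,\ 1/(d-5)\}$. Moreover, for $p\ge0.46$ and every finite nonempty $A\subset V$,*
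$$\mathbb P_p(A\not\leftrightarrow\infty)\le\Big(\frac{1-p}{0.54}\Big)^{|A|/16}.\tag{1}$$

*(b) We have $p_c<1/2\le p_u$. Almost surely, $N=0$ if $p<p_c$; $N=\infty$ if $p_c<p<p_u$ or $p=1/2$; and $1\le N<\infty$ if $p>p_u$.*

Thus (I) always holds, and a nonuniqueness phase exists whatever the end structure. Together with [L2], this proves the whole conjecture for graphs with countably many classes of ends. The bound $1/(d-5)$ is asymptotically sharp, since the $d$-regular tree has $p_c=1/(d-1)$.

**Theorem 2.**

*(a) There is a planar graph with $(p_c,p_u)=(a,b)$ if and only if $0\le a\le b\le1$ and $b\ge1/2$.*

*(b) If $a=0$, the graph can have arbitrarily large minimum degree. In particular, for every $d$ there is a planar graph of minimum degree at least $d$ with $p_c=0$ and $p_u=1/2$.*

*(c) Let $b\in[1/2,1]$ and $\varepsilon>0$. For all sufficiently large $d$ there is a $d$-regular planar graph with $p_c\le1/(d-5)$ and $|p_u-b|\le\varepsilon$.*

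This is the optimal form of the counterexample in [L2]. The minimum of $p_c+p_u$ over planar graphs of minimum degree at least 7 is exactly $1/2$, and regular graphs come arbitrarily close to it. The correct general form of (II) is that $N=\infty$ on the nonempty interval $(p_c,1/2]$, and the endpoint $1/2$ cannot be increased.

## 2. The critical probability

### 2.1 A finite-volume criterion

For finite $A,\Lambda\subset V$, let $Z(A,\Lambda)$ be the set of vertices $z\notin\Lambda$ such that either $z\in A$, or $z$ has a neighbour joined to $A$ by an open path inside $\Lambda$. Put
$$\varphi_p(A,\Lambda)=\mathbb E_p|Z(A,\Lambda)|.$$
This is nondecreasing in $p$. The next lemma is the argument of Duminil-Copin and Tassion [DT], for sites and with a set as the source.

**Lemma 3.** *Fix a finite set $A$ and $\rho\in(0,1)$. Suppose that $\varphi_\rho(A,\Lambda)\ge c>0$ for every finite $\Lambda$. Then, for $p\ge\rho$,*
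$$\mathbb P_p(A\not\leftrightarrow\infty)\le\Big(\frac{1-p}{1-\rho}\Big)^c.$$

*Proof.* Take a finite $W\supset A$. Let $K$ be the set of vertices joined by an open path in $W$ to a vertex that has a neighbour outside $W$. Let $D=\{K\cap A=\emptyset\}$, and let $\Lambda$ be the set of vertices of $W\setminus K$ with no neighbour in $K\cup W^c$.

Given $K$, the vertices of $W\setminus(K\cup\Lambda)$ are closed, and the states in $\Lambda$ are still independent Bernoulli$(p)$. On $D$, every $z\in Z(A,\Lambda)$ lies in $W\setminus(K\cup\Lambda)$, and opening $z$ destroys $D$. By Russo's formula, for $\rho\le p<1$,
$$-(1-p)\frac{d}{dp}\mathbb P_p(D)=\mathbb E_p[\#\text{ closed pivotal vertices}]\ge c\,\mathbb P_p(D).$$
Integrate from $\rho$ to $p$ and let $W\uparrow V$. ∎

### 2.2 Counting edges in an exploration

Assume that $G$ has minimum degree at least $d$, and that every finite $S\subset V$ spans at most $\alpha|S|$ edges. For planar graphs we take $\alpha=3$.

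Fix $p\in(0,1)$, $q=1-p$, and finite sets $A\neq\emptyset$ and $\Lambda$. For $v\in\Lambda$, let $\omega_v$ be the indicator that $v$ is open. For $v\notin\Lambda$, put $\omega_v=0$.

We explore as follows. At time 0 the vertices of $A$ are *seen*. A seen vertex is *active* if it lies in $\Lambda$ and has not been tested. At each step, select the first active vertex $w$ in a fixed ordering and test it. If $w$ is open, its unseen neighbours become seen. They are the *children* of $w$, and $w$ is their *parent*. Stop when no active vertex remains.

A seen vertex is *dead* if it lies outside $\Lambda$ or has been tested closed. Given the history at any time, the untested vertices of $\Lambda$ are independent Bernoulli$(p)$.

Let $S$ be the final set of seen vertices, let $H=G[S]$, and let $C=\{v\in S:\omega_v=1\}$. Then $S\setminus\Lambda=Z(A,\Lambda)$, and all neighbours of $C$ lie in $S$.

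An edge of $H$ *appears* at the first time when both its ends are seen. It is a *parent edge* if it joins a vertex to its parent. It is *cheap* if it is not a parent edge and one of its ends is dead when it appears. Define three nonnegative random variables:
$$B=\#\{\text{cheap edges}\},\qquad \sigma=\alpha|S|-|E(H)|,\qquad X=\sum_{w\in C}(\deg w-d).$$
Write $s=\mathbb E|S|$ and $\varphi=\varphi_p(A,\Lambda)$.

**Lemma 4.**
$$dp\,\varphi\ \ge\ q|A|+\big((d+1-2\alpha)p-1\big)s+\mathbb E[\,pB+2p\sigma+X\,].\tag{2}$$

*Proof.* We have
$$d|C|+X=\sum_{uv\in E(H)}(\omega_u+\omega_v).\tag{3}$$
Whether $v$ is ever seen does not depend on $\omega_v$, so $\mathbb E|C|=p(s-\varphi)$.

Condition on the history up to the time at which an edge $uv$ appears. This history determines whether $uv$ is a parent edge and whether it is cheap. If one end has already been tested open, then it was tested at this very step and the other end is its child. Hence the conditional mean of $\omega_u+\omega_v$ is at most $1+p$ for a parent edge, at most $p$ for a cheap edge, and at most $2p$ for any other edge.

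There are $|S|-|A|$ parent edges and $(\alpha-1)|S|+|A|-\sigma$ other edges. Taking expectations in (3) gives
$$dp(s-\varphi)+\mathbb EX\le(1+p)(s-|A|)+2p\big((\alpha-1)s+|A|-\mathbb E\sigma\big)-p\,\mathbb EB.$$
This rearranges to (2). ∎

**Corollary 5.** *If $d>2\alpha$, then $p_c\le1/(d+1-2\alpha)$, whether or not $G$ is planar.*

*Proof.* At $p=1/(d+1-2\alpha)$, inequality (2) gives $\varphi\ge q|A|/(dp)$ for every $\Lambda$. Apply Lemma 3. ∎

For planar graphs this is $p_c\le1/(d-5)$, which for $d=7$ is exactly $p_c\le1/2$. To go below $1/2$, we use the last term of (2).

### 2.3 The gain from planarity

**Lemma 6.** *If $G$ is planar, $d=7$ and $\alpha=3$, then*
$$s\le(1+7p)|A|+\mathbb E\big[\,2(1+1/q)B+9\sigma+X\,\big].\tag{4}$$

*Proof.* Fix a plane drawing of the finite graph $G[A\cup\Lambda\cup\partial\Lambda]$. It gives a cyclic order on the neighbours of each vertex of $\Lambda$.

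Consider the moment when a vertex $w$ has been selected but not yet tested. Let $v$ be an unseen neighbour of $w$. A *flank* of $v$ is a seen neighbour of $w$ that is next to $v$ in the cyclic order around $w$. Call $v$ *extreme* if it has a flank.

Since $v$ is unseen, a flank adjacent to $v$ cannot have been tested open. So an extreme $v$ has exactly one of the following types:

1. some flank is not adjacent to $v$;
2. all flanks are adjacent to $v$, and some flank is dead;
3. all flanks are adjacent to $v$ and active.

If $w$ turns out to be open, $v$ becomes an extreme child of that type. Let $Y_i$ be the total number of extreme children of type $i$.

*Step 1: $Y_1\le3\sigma$.* Regard each component of $H$ as a plane graph in its own right. In a component with $n\ge3$ vertices and $e$ edges, every facial walk has length $L\ge3$, and Euler's formula gives $\sum(L-3)=3n-e-6$. So the sum of $L-3$ over the facial walks of all such components is at most $\sigma$.

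Let $v$ be a child of type 1, with parent $w$ and a flank $x$ not adjacent to $v$. Then $xwv$ is a corner of a facial walk of length $L\ge4$. The corner determines $v$, because $x$ is not a child of $w$. A vertex of the walk that was seen last has no child on the walk, so a corner at that vertex does not arise in this way. The walk therefore accounts for at most $L-1\le3(L-3)$ children of type 1.

*Step 2: $Y_2\le B$.* If $v$ is a child of type 2 with dead flank $x$, then $xv$ is cheap. This edge determines $v$, which is the end seen later.

*Step 3: $q\,\mathbb EY_3\le\mathbb EB$.* Let $F_{wv}$ be the event that $w$ is selected at some step and that $v$ is then an extreme neighbour of $w$ of type 3. This is decided before $w$ is tested, so
$$\mathbb EY_3=p\sum_{(w,v)}\mathbb P(F_{wv}).$$
On $F_{wv}$, let $x$ be the first flank of $v$ in the fixed ordering. Both $w$ and $x$ are untested vertices of $\Lambda$. So, with conditional probability $qp$, the vertex $w$ is closed and $x$ is open.

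In that case $x$ is eventually tested, so $v$ is eventually seen, and this happens after $w$ has died. Thus $wv$ is a cheap edge whose end seen first is $w$. Different ordered pairs $(w,v)$ give different edges, so $\mathbb EB\ge qp\sum\mathbb P(F_{wv})$.

*Step 4: counting children.* Suppose $w\in C$ has $c$ children, of which $y$ are extreme and $y_1$ are of type 1. We claim that
$$c\le2y+y_1+(\deg w-7)+7\cdot\mathbf 1_{w\in A}.\tag{5}$$
If $w\in A$, this follows from $c\le\deg w$.

Otherwise $w$ has a parent $u$. The children then form a proper subset of the cyclically ordered neighbours of $w$, so $y\ge\min\{c,2\}$. This proves (5) when $c\le4$.

Suppose $c\ge5$. Of the two neighbours of $w$ next to $u$ in the cyclic order, let $j$ be the number that are children. These $j$ children are of type 1, since all neighbours of $u$ were seen before $w$ was selected. Also $\deg w\ge c+3-j$. So the right side of (5) is at least $4+j+(c-4-j)=c$.

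Summing (5) over $w\in C$ gives
$$|S|-|A|\le3Y_1+2Y_2+2Y_3+X+7|A\cap C|.$$
Take expectations, and use Steps 1–3 and $\mathbb E|A\cap C|\le p|A|$. ∎

**Proof of Theorem 1(a).** Corollary 5 gives $p_c\le1/(d-5)$. Now use (2) and (4) with $d=7$, $\alpha=3$, $p=0.46$ and $q=0.54$. Inequality (2) reads
$$3.22\,\varphi\ge0.54|A|-0.08\,s+\mathbb E[\,0.46B+0.92\sigma+X\,].$$
Since $0.16\,(1+1/0.54)<0.46$, inequality (4) gives
$$0.08\,s\le0.3376|A|+\mathbb E[\,0.46B+0.72\sigma+0.08X\,].$$
Hence $3.22\,\varphi\ge0.2024|A|$, so $\varphi\ge|A|/16$ for every finite $\Lambda$. Lemma 3 gives (1), and therefore $p_c\le0.46$. ∎

## 3. The three phases

On general planar graphs, uniqueness is not monotone in $p$ [BS, GHZ]. Estimate (1) restores monotonicity, by an argument going back to Häggström–Peres [HäP] and Schonmann [S]. The next lemma is also a case of the stability theorem in [L1]. We include a short proof.

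Couple all parameters by independent uniform labels on the vertices, a vertex being $p$-open if its label is at most $p$.

**Lemma 7.** *Suppose that $\mathbb P_p(A\not\leftrightarrow\infty)\le\gamma^{|A|}$ for all finite $A$, where $\gamma<1$. Let $p<p'\le1$. Then a.s. every infinite $p'$-cluster contains an infinite $p$-cluster.*

*Proof.* For finite $A$, let $J(A)$ be the number of vertices of $A$ adjacent to an infinite $p$-cluster of $G-A$. It depends only on the labels outside $A$. If these $J(A)$ vertices are $p$-closed, then $A\not\leftrightarrow\infty$. Hence $\mathbb E(1-p)^{J(A)}\le\gamma^{|A|}$.

Explore the $p'$-cluster $\mathcal C$ of a fixed vertex $o$ one vertex at a time. Let $A_n$ be the set of the first $n$ tested vertices, if the exploration lasts that long. The event $\{A_n=A\}$ depends only on the labels in $A$. So, for every $j$,
$$\mathbb P\big(|\mathcal C|=\infty,\ J(A_n)\le j\big)\le(1-p)^{-j}\gamma^n.$$
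Let $I$ be the union of the infinite $p$-clusters. Letting $n\to\infty$ shows that, a.s. on $\{|\mathcal C|=\infty\}$, infinitely many vertices of $\mathcal C\cup\partial\mathcal C$ have a neighbour in $I$.

Suppose that in addition $\mathcal C\cap I=\emptyset$. Then $\mathcal C$ equals the $p'$-cluster $\mathcal C'$ of $o$ in $G-(I\cup\partial I)$, and $\partial\mathcal C'\cap\partial I$ is an infinite set of $p'$-closed vertices.

Condition on the $p$-configuration and on the labels outside $\partial I$. This determines $\mathcal C'$. The vertices of $\partial I$ remain independently $p'$-open with probability $(p'-p)/(1-p)$. So the situation just described has probability zero. ∎

**Proof of Theorem 1(b).** Part (a) and Theorem GHZ give $p_c<1/2\le p_u$, and $N=\infty$ at $p=1/2$. The statements for $p<p_u$ follow from the definitions and the standard facts in Section 1.

If $p'>p_u$, choose $p\in[p_u,p')$ with $\mathbb P_p(N=1)>0$. Then $N<\infty$ a.s. at $p$. Since $p\ge1/2$, estimate (1) and Lemma 7 show that $N<\infty$ a.s. at $p'$. ∎

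## 4. Proof of Theorem 2

The conditions in (a) are necessary, by the definitions and Theorem GHZ.

For $b=1$, trees suffice. Spherically symmetric trees realize every value of $p_c\in[0,1]$ (see [Ly]), and $p_c=0$ when the degrees tend to infinity. Suppose such a tree percolates at some $p<1$. Then its level sizes tend to infinity, and the subtree below each vertex a.s. percolates. Each closed vertex of a given level thus cuts off its own infinite cluster, so $N=\infty$. Hence $p_u=1$. For (c), take the regular tree.

From now on, fix $b\in[1/2,1)$ and put $\beta=1-b$.

The idea is to fill every face repeatedly with a piece of triangular lattice whose edges are replaced by many long parallel paths. For $p>b$, the filling of a face joins most of the open vertices on its boundary. Each long path then joins the fillings on its two sides, unless it is almost entirely closed. We tune the number of parallel paths so that closed ones disappear at $p=b$. Mirror-image trees, which we use to keep degrees bounded, also appear in the example of [L2].

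### 4.1 Two gadgets

Given $\varepsilon\in(0,\beta)$, choose an integer $\kappa\ge1$ so large that $M=\lceil\beta^{-\kappa}\rceil$ satisfies
$$M(\beta+\varepsilon)^{\kappa+2}\ge2,\qquad M(\beta-\varepsilon/2)^\kappa\le\tfrac12.\tag{6}$$
Choose $m\ge2$ with $6(7/8)^m\le\varepsilon/2$, and put $r=(1+\varepsilon)/2$.

**Cables.** A *cable of depth $R$* replaces an edge $uv$ as follows. Take two complete $M$-ary trees of depth $R$, drawn as mirror images. Join one root to $u$ and the other to $v$. Join each pair of corresponding leaves through a path of $\kappa R$ new vertices, called a *wire*.

Each of the $M^R$ wires lies on one shortest path between the two roots, which we call a *route*. A cable is *open* if one of its routes is open.

**Lemma 8.** *Mark the vertices of a cable independently with probability $t\ge\beta+\varepsilon$. With probability at least $t^2/2$, some route is entirely marked.*

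*Proof.* Condition on both roots being marked, and let $W$ count the marked routes. Then $\mathbb EW=\mu^R$, where $\mu=Mt^{\kappa+2}\ge2$.

Two routes that split at depth $j<R$ share $2j$ vertices besides the roots. At most $M^{R-j}$ routes split from a given route at depth $j$. Hence
$$\frac{\mathbb EW^2}{(\mathbb EW)^2}\le\mu^{-R}+\sum_{j=0}^{R-1}(Mt^2)^{-j}\le\sum_{j=0}^R\mu^{-j}\le2.$$
By Cauchy–Schwarz, $W>0$ with conditional probability at least $1/2$. ∎

**Patches.** We use the classical fact that site percolation with parameter $r>1/2$ on a half-plane of the triangular lattice a.s. has exactly one infinite cluster. This follows from Kesten's theorem that closed clusters have exponentially decaying radius [K]. Indeed, open crossings of dyadic rectangles then give existence, and open half-circuits in dyadic half-annuli give uniqueness.

Let $\theta=\theta(r)>0$ be the probability that a given boundary site lies in this infinite cluster.

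**Lemma 9.** *For all $j\ge1$ and $\eta>0$, there is a parallelogram $Q$ of the triangular lattice, with distinct boundary sites $t_1,\dots,t_j$, and there are events $E_1,\dots,E_j$ for $r$-percolation on $Q$, such that:*

- *the $E_i$ are independent, and each has probability at least $\theta$;*
- *with probability at least $1-\eta$, all the $t_i$ for which $E_i$ occurs lie in one open cluster of $Q$.*

*Proof.* Place the $t_i$ on the boundary of the half-plane at spacing $3L$. Let $E_i$ be the event that an open path joins $t_i$ to distance $L$. These events are independent and have probability at least $\theta$.

For large $L$, we have $\mathbb P(E_i\setminus\{t_i\leftrightarrow\infty\})\le\eta/(2j)$. Take $Q$ to contain the $L$-balls around the $t_i$. By uniqueness, if $Q$ is large enough, then with probability at least $1-\eta/2$ all the $t_i$ in the infinite cluster are joined within $Q$. ∎

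We call $Q$ a *patch* with *terminals* $t_i$ and *error* $\eta$.

### 4.2 The construction

Fix a nonincreasing sequence $\varepsilon_n\in(0,\beta)$ with limit $\varepsilon_\infty$. We build finite 2-connected graphs $G_0\subset G_1\subset\cdots$ drawn in the sphere, together with sets $V_n\subset V(G_n)$. Each face of $G_n$ will have at least two vertices of $V_n$ on its boundary. Start with a triangle $G_0$ and $V_0=V(G_0)$.

Step $n\ge1$ uses the constants $\kappa,M,m,r,\theta$ attached to $\varepsilon_n$. It also uses integers $k_n\ge2$ and $\ell_n\ge0$, specified below, such that
$$\Big(1-\tfrac{\theta}{8}(b+\varepsilon_n)^{\ell_n}\Big)^{k_n}\le\varepsilon_n/4.\tag{7}$$
It consists of three operations.

1. For each face $f$ of $G_{n-1}$ and each $x\in V_{n-1}$ on its boundary, choose an integer $k(x,f)\ge k_n$. Draw inside $f$ a patch $Q_f$ with $\sum_xk(x,f)$ terminals. Choose the errors of these patches to sum to at most $2^{-n}$. Join each $x$ to $k(x,f)$ terminals by edges called *links*. Use each terminal once, in cyclic order, so that the links do not cross.

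2. Replace each edge of each patch by $m$ parallel edges. Subdivide each link by $\ell_n$ new vertices, which form its *stem*.

3. Replace each of the parallel edges, and the edge of each link at its terminal, by a cable of depth $R_n$. Choose $R_n\ge2$ so large that the number of these cables is at most $2^{R_n-n}$.

The result is $G_n$. Let $V_n$ be the set of new vertices other than the stem vertices.

Operation 1 preserves 2-connectivity, since each patch has two disjoint links. Operations 2 and 3 amount to subdividing and duplicating edges, so they preserve it too. The graph $G_n$ is simple, and it has the following property.

**(P)** *Every face of $G_n$ is bordered by a wire of step $n$. Any two faces of $G_n$ inside the same face of $G_{n-1}$ are joined by a chain of faces in which consecutive faces share such a wire.*

To see this, note that after operation 2 each old face has been divided into several faces. One can pass between these by crossing patch edges and links. After operation 3, each such crossing can be made by crossing the wires of one cable in turn. Since wires have at least two vertices, (P) allows the construction to continue.

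Let $G=\bigcup_nG_n$. After step $n$, the only vertices of $G_n$ that receive further edges are those of $V_n$, and they receive them only in step $n+1$. So $G$ is infinite, connected, locally finite and planar.

We use three choices of parameters.

**(A)** *For $0<a\le b$.* Take $\varepsilon_\infty=0$ and $k(x,f)=k_n=\lceil a^{-\ell_n}\ell_n^{-2}\rceil$. Choose $\ell_n\ge|E(G_{n-1})|$ so large that $k_n\ge2$ and (7) holds. This is possible because $b+\varepsilon_n>a$.

**(B)** *For $a=0$ and a given $d$.* Take $\varepsilon_\infty=0$, $\ell_n=0$, and $k(x,f)=k_n\ge d+n$ large enough for (7). The minimum degree is then at least $d$.

**(C)** *For regular graphs.* We may assume $\varepsilon<\beta$. Take $\varepsilon_n=\varepsilon$, $\ell_n=0$, and a constant $k_n=k$ satisfying (7). A vertex of $V_n$ has degree at most $\Delta=\max\{M+1,6m+1\}$ in $G_n$, so it lies on at most $\Delta$ faces. Hence, for any $d\ge(k+1)\Delta$, we can choose the numbers $k(x,f)\ge k$ to make $G$ exactly $d$-regular.

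### 4.3 Finitely many infinite clusters above $b$

**Proposition 10.** *If $p>b+\varepsilon_\infty$, then $1\le N<\infty$ a.s.*

*Proof.* Consider only those $n$ for which $p\ge b+\varepsilon_n$. Since $b\ge\beta$ and $p>1/2$, Lemma 8 shows that each cable of step $n$ is open with probability at least $1/8$.

Assign each lattice edge of a patch of step $n$ to one of its two ends. Call a site of the patch *good* if it is open and each edge assigned to it has an open cable among its $m$ cables. Sites are good independently, each with probability at least $p-6(7/8)^m\ge r$. Using extra independent randomness, discard good sites so that this probability is exactly $r$.

Neighbouring good sites are joined by an open path in $G$. We apply Lemma 9 to the good sites. Let $\mathcal F_n$ be generated by the states in $G_n$ and the extra randomness of steps up to $n$.

Let $f$ be a face of $G_n$, and let $x\in V_n$ lie on its boundary. Say that $x$ is *attached to $f$* if some link from $x$ to a terminal $t_i$ of $Q_f$ has an open stem and an open cable, and $E_i$ occurs. As $(x,f)$ varies, these events are independent of each other and of $\mathcal F_n$. By (7) for step $n+1$, each has probability at least $1-\varepsilon_n/4$.

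Let $K_f$ be the set of open vertices attached to $f$. Consider two events:

- $\mathcal A_n$: for every face $f$ of $G_n$, all vertices of $K_f$ lie in the same open cluster;
- $\mathcal B_n$: every wire of step $n$ contains a vertex of $K_f\cap K_{f'}$, where $f$ and $f'$ are the two faces of $G_n$ that it borders.

The choice of errors gives $\mathbb P(\mathcal A_n^c)\le2^{-n-1}$.

The vertices of a wire belong to $K_f\cap K_{f'}$ independently, each with probability at least $p-\varepsilon_n/2\ge b+\varepsilon_n/2$. By (6), the probability that a given cable has a wire with no such vertex is at most
$$M^{R_n}(\beta-\varepsilon_n/2)^{\kappa R_n}\le2^{-R_n}.$$
So $\mathbb P(\mathcal B_n^c)\le2^{-n}$. By Borel–Cantelli, there is a.s. an $n_1$ such that $\mathcal A_n\cap\mathcal B_n$ holds for all $n\ge n_1$.

Let $n\ge n_1$ and let $f$ be a face of $G_n$. By (P) and $\mathcal B_n$, the set $K_f$ is nonempty. By $\mathcal A_n$, it lies in a single open cluster $\Gamma_f$. By (P) and $\mathcal B_{n+1}$, all faces $f'$ of $G_{n+1}$ inside $f$ have the same cluster $\Gamma_{f'}$.

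This common cluster is $\Gamma_f$. Indeed, any $x\in K_f$ is joined through one of its links to an entirely open wire of step $n+1$ inside $f$. By $\mathcal B_{n+1}$, that wire meets some $K_{f'}$.

It follows that the clusters $\Gamma_f$, over all $n\ge n_1$, are infinite and form a finite family. There are at most as many of them as there are faces of $G_{n_1}$.

It remains to show that there is no other infinite cluster. Fix a vertex $o$. If its cluster is infinite, then for all large $n$ its open cluster in $G_n$ meets $V_n$, because a path can leave $G_n$ only from $V_n$.

Whenever the cluster of $o$ in $G_n$ meets $V_n$, choose $\mathcal F_n$-measurably a vertex $x_n$ of the intersection and a face $f_n$ of $G_n$ at $x_n$. The event $\{x_n\in K_{f_n}\}$ lies in $\mathcal F_{n+1}$. Its conditional probability given $\mathcal F_n$ is at least $1/2$ whenever $x_n$ is defined. By Lévy's conditional Borel–Cantelli lemma, it occurs infinitely often, a.s. on the event that the cluster of $o$ is infinite. That cluster is therefore one of the $\Gamma_f$. ∎

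### 4.4 The critical point

Let $x\in V_n$. Each link from $x$ leads through its stem to a root of a cable, and these roots are distinct vertices of $V_{n+1}$. Iterating gives a subdivided tree $T_x\subset G$.

Given that $x$ is open, its cluster in $T_x$ is a branching process. The offspring laws dominate $\mathrm{Bin}(k_j,p^{\ell_j+1})$ for $j=n+1,n+2,\dots$.

In cases (A) and (B), the means of these laws tend to infinity when $p>a$. The process then eventually dominates a supercritical Galton–Watson process. In case (C), $T_x$ contains a binary tree. Put $a'=a$ in cases (A) and (B), and $a'=1/2$ in case (C). By the zero–one law,
$$\text{for } p>a',\ \text{a.s. every }T_x\text{ contains an infinite open path.}\tag{8}$$

In case (B), this gives $p_c=0$. In case (C), we have $p_c\le1/(d-5)$ by Theorem 1.

In case (A), stem vertices have degree 2. So an infinite self-avoiding path starting in $G_{n-1}$ must traverse a whole stem of step $n$. There are at most $2|E(G_{n-1})|k_n\le2\ell_nk_n$ such stems. For $p\le a$, the expected number of open ones is at most
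$$2\ell_nk_na^{\ell_n}\le2/\ell_n+2\ell_na^{\ell_n}\longrightarrow0.$$
Hence $N=0$ a.s. for all $p\le a$. With (8), this gives $p_c=a$.

### 4.5 Infinitely many infinite clusters below $b$

Let $a'<p<b-\varepsilon_\infty$. For $x\in V_{n+1}$, the tree $T_x$ is connected and disjoint from $G_n$, so it lies inside a single face of $G_n$. By (8), a.s. the interior of every face of every $G_n$ contains an infinite open path.

For large $n$ we have $1-p\ge\beta+\varepsilon_n$. In each face $f$ of $G_{n-1}$, choose a lattice edge $uv$ of $Q_f$ and two of its $m$ cables. By Lemma 8, with probability at least $\beta^2(\beta^2/2)^2$, both $u$ and $v$ are closed and both cables contain a closed route.

This produces a closed cycle in the interior of $f$. The cycle encloses a face of $G_n$, so some infinite open cluster lies entirely inside $f$. These closed-cycle events are independent for different $f$, and the number of faces of $G_{n-1}$ tends to infinity. Therefore $N=\infty$ a.s.

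For $p\le a'$ we also have $\mathbb P_p(N=1)=0$. In cases (A) and (B) this is because $N=0$, and in case (C) it follows from Theorem GHZ. Together with Proposition 10, we obtain
$$b-\varepsilon_\infty\le p_u\le b+\varepsilon_\infty.$$
Cases (A) and (B) prove parts (a) and (b) of Theorem 2, and case (C) proves part (c). ∎

## 5. Remaining questions

The constant $0.46$ has not been optimized, and we do not determine the supremum of $p_c$ over planar graphs of minimum degree 7. We also leave open whether $p_u=1/2$ is attained exactly by a planar graph of bounded degree and minimum degree at least 7.
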